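\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{link}}
\newcommand{\str}{\operatorname{star}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The finiteness problem for simplicial complexes with vanishing $T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
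We classify, up to finitely many exceptions, the pure two-dimensional simplicial complexes whose Stanley-Reisner ring has vanishing second cotangent cohomology. They are closed bands of triangles and necklaces of octahedra. In dimension three we construct infinitely many Cohen-Macaulay flag complexes with $T^2=0$. It follows that, over every field, the Cohen-Macaulay complexes of dimension $d$ with $T^2=0$ are finite in number if and only if $d\leqslant 2$.
\end{abstract}
\maketitle

\section{Introduction}
The obstructions to deforming a commutative algebra lie in its second cotangent cohomology module $T^2$. If this module vanishes for a Stanley-Reisner ring, then the versal base space is smooth. This makes such rings useful as degenerations of projective varieties, and one would like to know all of them. Constantinescu, Klein, Nguyen, Singh and Venturello began a classification by dimension in \cite{CKNSV}. They settled dimensions zero and one, and in both cases the answer is a finite list.

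In this paper we treat the next dimension and decide how far this finiteness extends. We prove that a pure two-dimensional complex with sufficiently many vertices has $T^2=0$ precisely when it is a closed band of triangles or a necklace of octahedra. None of these is Cohen-Macaulay, so only finitely many Cohen-Macaulay complexes of dimension two have $T^2=0$. We then show that this fails in every higher dimension. All results hold over an arbitrary field. We do not make the threshold for ``sufficiently many'' explicit, and we do not list the exceptions below it. Our algebraic input is the topological description of $T^2$ due to Altmann and Christophersen \cite{AC}.

Earlier results beyond dimension one concern special classes. Christophersen and Ilten studied spheres and proved that $T^2$ vanishes for the dual associahedra \cite{CI}. Cluster complexes are treated in \cite{INT} and quadratic monomial ideals in \cite{Nem}. Wang determined the matroids with $T^2=0$ \cite{Wang}. For connected closed combinatorial $3$-manifolds, $T^2=0$ forces every edge to lie in at most five tetrahedra, and finiteness follows from Trout's combinatorial Bonnet-Myers theorem \cite{Tro}. Our complexes need not be manifolds. To control them we use the local-to-global method of Garland \cite{Gar}, in the form it takes for two-dimensional complexes in \cite{Zuk,BS}. The critical spectral gap in that method is $1/2$, and it turns out that this is exactly the smallest gap of a connected graph with $T^2=0$.

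In Section 2 we set up notation and translate the vanishing of $T^2$ into topology. Section 3 contains the spectral and metric properties of graphs with $T^2=0$ (Proposition~\ref{prop:gap} and Lemma~\ref{lem:metric}). In Section 4 we bound the growth of two-dimensional complexes, analyse the equality case of Garland's inequality, and obtain the classification (Theorem~\ref{thm:dim2}). In Section 5 we build Cohen-Macaulay examples from the root lattice $D_4$ (Proposition~\ref{prop:D4}) and solve the finiteness problem (Theorem~\ref{thm:finite}).

\section{Preliminaries and notation}

\subsection{Combinatorics}
Simplicial complexes are finite, and every element of the ground set is a vertex. We write $|\D|$ for the geometric realization of $\D$. The \textbf{link} of a face $A$ is $\lk A=\{F\in\D : F\cap A=\emptyset,\ F\cup A\in\D\}$, and its \textbf{star} is $\str A=\{F\in\D : F\cup A\in \D\}$. A complex is \textbf{flag} if every set of pairwise adjacent vertices is a face. A \textbf{graph} is a complex of dimension at most one. Distances are measured in the $1$-skeleton.

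For a set $W$ we denote by $\D-W$ the subcomplex induced on the vertices outside $W$. The set $N[v]$ consists of the vertex $v$ and its neighbours, and $N[e]=N[u]\cup N[v]$ for an edge $e=uv$. For distinct nonadjacent vertices $u,v$ we put
\[
R(u,v)=\{u,v\}\cup\bigl(N[u]\cap N[v]\bigr).
\]
Whenever connectedness appears as a condition, the empty space satisfies it.

\begin{remark}\label{rem:top}
We will use the following standard facts.
\begin{enumerate}[label=(\roman*)]
\item The complement in $|\D|$ of the subcomplex induced on $W$ deformation retracts onto $|\D-W|$.
\item Attaching a cone over a connected or empty subcomplex preserves the vanishing of $H^1$.
\item A join of $r\geqslant1$ nonempty finite sets of points has no reduced homology in degrees at most $r-2$. Attaching a cone over such a subcomplex does not change the reduced homology in these degrees.
\end{enumerate}
\end{remark}

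\subsection{Algebra}
Fix a field $\K$. The \textbf{Stanley-Reisner ring} $\K[\D]$ is the quotient of the polynomial ring on the vertices of $\D$ by the monomials supported on nonfaces. We write $T^2(\D)$ for its second cotangent cohomology module. By Reisner's criterion \cite{Rei}, $\K[\D]$ is Cohen-Macaulay if and only if every link, including $\D=\lk\emptyset$, has reduced homology over $\K$ only in its top dimension. We then call $\D$ \textbf{Cohen-Macaulay}. Such a complex is pure.

For a nonempty set $b$ of vertices of a complex $\Lambda$ let
\begin{align*}
N_b&=\{F\in\Lambda : F\cap b=\emptyset,\ F\cup b\notin\Lambda\},\\
\wt N_b&=\{F\in N_b : F\cup b'\notin\Lambda\text{ for some }b'\subsetneq b\}.
\end{align*}
For a collection $N$ of faces, $\langle N\rangle$ is the union of the corresponding open simplices if $\emptyset\notin N$, and the cone over this union if $\emptyset\in N$. We state the results of Altmann and Christophersen in the form we need; see also \cite[Section 2.3]{CKNSV}.

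\begin{theorem}[{\cite[Lemma 2, Theorem 9, Proposition 11]{AC}}]\label{thm:AC}
We have $T^2(\D)=0$ if and only if
\[
H^1\bigl(\langle N_b\rangle,\langle\wt N_b\rangle;\K\bigr)=0
\]
for every link $\Lambda=\lk A$ with $A\in\D$ and every nonempty set $b$ of vertices of $\Lambda$.
\end{theorem}

In particular, the vanishing of $T^2$ passes to links.

\begin{lemma}\label{lem:criteria}
Let $\D$ be a simplicial complex.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T^2(\D)=0$ and $u,v$ are distinct and nonadjacent, then the space
\[
Y_{uv}=|\D-\{u,v\}|\setminus|\lk u\cap\lk v|
\]
is connected.
\item If $\D$ is flag, then $T^2(\D)=0$ if and only if $T^2$ vanishes for all vertex links and the following hold.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $H^1(\D-N[v];\K)=0$ for every vertex $v$.
\item $\D-R(u,v)$ is connected for all distinct nonadjacent $u,v$.
\end{enumerate}
\end{enumerate}
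\end{lemma}

\begin{proof}
If $b=\{u,v\}$ is a nonface, then $\emptyset\in N_b$. So $\langle N_b\rangle$ is a cone, while $\langle\wt N_b\rangle=Y_{uv}$. The relative $H^1$ thus vanishes exactly when $Y_{uv}$ is connected, which proves (i).

Let $\D$ be flag. Then $\lk u\cap\lk v$ is the subcomplex induced on the common neighbours of $u$ and $v$, so the condition for $b=\{u,v\}$ is (F2) by Remark~\ref{rem:top}(i). For $b=\{v\}$ we have $\wt N_b=\emptyset$ and $\langle N_b\rangle=|\D|\setminus|\str v|$, which gives (F1) in the same way. Every other $b$ satisfies $N_b=\wt N_b$. Indeed, if $b$ is a face with at least two vertices, then each $F\in N_b$ contains a vertex which is not adjacent to some vertex of $b$. If $b$ is a nonface with at least three vertices, then it properly contains a nonface.
\end{proof}

\begin{theorem}[{\cite[Section 3]{CKNSV}}]\label{thm:graphs}
A zero-dimensional complex has $T^2=0$ if and only if it has at most three vertices. A one-dimensional complex $G$ has $T^2=0$ if and only if the following hold.
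\begin{enumerate}[label=\textup{(G\arabic*)}]
\item Every vertex has degree at most three.
\item Every cycle is dominating, that is, every vertex lies on it or has a neighbour on it.
\item $G-R(u,v)$ is connected for all distinct nonadjacent $u,v$.
\end{enumerate}
\end{theorem}

\section{Spectral gaps of graphs with vanishing $T^2$}
The vertex links of a pure two-dimensional complex are graphs without isolated vertices. In this section we collect the properties of these links that we need. The graphs with $T^2=0$ are listed in \cite{CKNSV}. Since our arguments depend on each entry, we derive the relevant part of the list again, in our notation.

We write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices, and $\square$ for the Cartesian product of graphs. The \textbf{domino} is $P_3\square K_2$; its three copies of $K_2$ are its \textbf{rungs}. The \textbf{prism} is $K_3\square K_2$, and in prism${}-e$ an edge of a triangle is removed. The \textbf{paw} and the \textbf{banner} are $C_3$ and $C_4$ with a pendant edge. The \textbf{house} is $C_5$ with a chord, and $K_4'$ is $K_4$ with one edge subdivided. The graph $\Theta$ consists of three paths of lengths $2,2,3$ with common ends. Finally, $Q_3$ is the cube, $V_8$ is $C_8$ with its four long diagonals, and $H$ is the Petersen graph with two adjacent vertices deleted.

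\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll|ll}
graph & eigenvalues $\ne1$ & graph & eigenvalues $\ne1$\\\hline
$K_2$ & $-1$ & prism${}-e$ & $6t^2+2t-1$, \ $54t^3+36t^2-9t-1$\\
$P_3,K_{1,3},C_4,K_{2,3},K_{3,3}$ & $0,\ -1$ & prism & $\frac13,\ 0,\ -\frac23$\\
$P_4$ & $\pm\frac12,\ -1$ & $K_{3,3}-e$ & $\pm\frac13,\ 0,\ -1$\\
paw & $-\frac12$, \ $6t^2+3t-1$ & domino & $\pm\frac12,\ \pm\frac16,\ -1$\\
banner, $Q_3-v$ & $0,\ -1$, \ $6t^2-1$ & $\Theta$ & $0$, \ $6t^2+3t-2$, \ $6t^2+3t-1$\\
$K_3$ & $-\frac12$ & $V_8-v$ & $18t^3+6t^2-8t+1$,\\
$K_4-e$ & $0,\ -\frac13,\ -\frac23$ & & $18t^3+12t^2-2t-1$\\
$K_4$ & $-\frac13$ & $Q_3$ & $\pm\frac13,\ -1$\\
$K_4'$ & $0,\ -\frac13$, \ $9t^2+6t-1$ & $V_8$ & $\pm\frac13$, \ $9t^2+6t-1$\\
house & $\frac13,\ 0,\ -\frac12,\ -\frac56$ & $H$ & $\frac13,\ 0,\ -\frac23$, \ $3t^2+t-1$\\
$C_5$ & $4t^2+2t-1$ & &
\end{tabular}
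\medskip
\caption{Eigenvalues of the simple random walk. A polynomial stands for its roots.}\label{tab}
\end{table}

\begin{lemma}\label{lem:list}
A nonempty graph $G$ with $T^2(G)=0$ and without isolated vertices is one of the $25$ graphs in Table~\ref{tab}. In particular, it is connected and has at most eight vertices.
\end{lemma}

\begin{proof}
Suppose first that $G$ has a leaf $v$, with neighbour $w$. If $w$ is adjacent to all other vertices, then $G$ is $K_2$, $P_3$, $K_{1,3}$ or the paw. Otherwise choose $u\ne w$ not adjacent to $w$. Then $v$ is isolated in $G-R(u,w)$, so by (G3) it is the only vertex of this graph. Thus $G$ consists of $v,w,u$ and one or two common neighbours of $u$ and $w$. Two common neighbours cannot be adjacent, by (G2). So $G$ is $P_4$ or the banner.

Suppose now that all degrees are at least two. Let $Z$ be a shortest cycle, of length $g$, and call the vertices off $Z$ \emph{outer}. Every outer vertex has a neighbour on $Z$ by (G2). Every $z\in Z$ has at most one outer neighbour, which we denote by $z'$ if it exists.

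\smallskip\noindent\emph{Case $g=3$.} With no outer vertex we get $K_3$, and with one we get $K_4-e$ or $K_4$. Two outer vertices must be adjacent, and we get the house or $K_4'$. Three outer vertices span a path or a triangle, and we get prism${}-e$ or the prism.

\smallskip\noindent\emph{Case $g=4$.} Write $Z=abcd$. Assume that an outer vertex $x$ has two neighbours on $Z$, say $a$ and $c$. If $b'$ and $d'$ exist and are distinct, then (G2) for the cycles $abcx$ and $adcx$ makes both adjacent to $x$, contradicting (G1). So there is at most one further outer vertex, and $G$ is $K_{2,3}$, $K_{3,3}-e$ or $K_{3,3}$.

Otherwise each outer vertex has one neighbour on $Z$, and so it has an outer neighbour too. With no outer vertex we get $C_4$, and with two we get the domino or $\Theta$. Three outer vertices span a path, and we get $Q_3-v$ or $V_8-v$. Suppose there are four, and that one of them, say $c'$, has only one outer neighbour. If this neighbour is $b'$, then (G2) for $bcc'b'$ makes $b'$ adjacent to both $a'$ and $d'$, contradicting (G1). The same applies to $d'$, so the neighbour is $a'$. Then $b'$ and $d'$ are not adjacent, since the cycle $abb'd'd$ would not dominate $c'$. So both are adjacent to $a'$, again contradicting (G1). Hence the four outer vertices span a $4$-cycle, and $G$ is $Q_3$ or $V_8$.

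\smallskip\noindent\emph{Case $g\geqslant5$.} Write $Z=z_0\cdots z_{g-1}$. Each outer vertex has exactly one neighbour on $Z$, and so has an outer neighbour. An edge $z_i'z_j'$, where $z_i$ and $z_j$ have distance $k\leqslant g/2$ on $Z$, yields a cycle of length $k+3$. This forces $(g,k)=(5,2)$ or $(6,3)$. If $g\geqslant6$ and there is no outer edge, or if $z_0'z_3'$ is the only one, then $z_0,z_3$ violate (G3). If $g=6$ and there are two outer edges, say $z_0'z_3'$ and $z_1'z_4'$, then $z_1z_2z_3z_4z_4'z_1'$ does not dominate $z_0'$. Therefore $g=5$.

If $z_{i-1}'z_{i+1}'$ is an edge, then $z_i'$ does not exist, because the $6$-cycle formed by this edge and $Z-z_i$ would not dominate it. Four or more outer vertices would thus span at most one edge, which is impossible. If there are exactly two, say $z_{i\pm1}'$, then $z_{i-1},z_{i+1}$ violate (G3). So there are none, or there are three and they span a path. This gives $C_5$ or $H$.
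\end{proof}

The random walk operator of $G$ replaces a function $\varphi$ on the vertices by the function whose value at $x$ is the average of $\varphi$ over the neighbours of $x$. Its eigenvalues in Table~\ref{tab} are obtained by direct computation, splitting the functions according to the symmetries of each graph.

\begin{proposition}\label{prop:gap}
Let $G$ be a graph in Table~\ref{tab}, and let $\varphi$ be a real function on its vertices with $\sum_x\deg(x)\varphi(x)=0$. Then
\[
\sum_{xy\in G}\bigl(\varphi(x)-\varphi(y)\bigr)^2\geqslant\frac12\sum_x\deg(x)\varphi(x)^2 .
\]
If $\varphi\neq0$, equality holds only in the following two cases, for some $c>0$.
\begin{enumerate}
\item[\textup{(P)}] $G=P_4$, and the values of $\varphi$ along the path are $-2c,-c,c,2c$.
\item[\textup{(D)}] $G$ is the domino, and $\varphi$ equals $-c,0,c$ on its three consecutive rungs.
\end{enumerate}
\end{proposition}

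\begin{proof}
Let $P$ be the random walk operator. It is self-adjoint for the scalar product weighted by the degrees, and the left-hand side equals $\langle\varphi,(1-P)\varphi\rangle$. All polynomials in the table are positive on $[\frac12,\infty)$. So the eigenvalues on the orthogonal complement of the constants are at most $\frac12$. The value $\frac12$ occurs only for $P_4$ and the domino. In both cases it is simple, with the stated eigenfunction.
\end{proof}

\begin{lemma}\label{lem:metric}
Let $G$ be a graph in Table~\ref{tab}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every vertex $x$, at most one vertex has distance three or more from $x$.
\item For every edge $e$, the graph $G-N[e]$ has at most one edge. If it has one, then $G$ has no leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
For the six graphs with a leaf, (i) is clear and $G-N[e]$ never has an edge. The other graphs are $2$-connected. So if some vertex has distance three from $x$, then at least two have distance one and at least two have distance two. This proves (i) when $G$ has at most six vertices. A ball of radius two has at least six vertices in $Q_3-v$ and $V_8-v$, and at least seven in $Q_3$, $V_8$ and $H$. This finishes (i).

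For (ii), if $G$ has no leaf and $G\ne H$, then $N[e]$ misses at most two vertices. In $H$ it misses either two vertices, or three vertices which span a single edge.
\end{proof}

\section{Classification in dimension two}
We first describe the two infinite families. Then we show that a large pure complex with $T^2=0$ must belong to one of them.

\begin{definition}
For $n\geqslant9$, the \textbf{band} $\mathcal B_n$ has vertex set $\Z/n$ and facets $\{i,i+1,i+2\}$.

Let $m\geqslant5$ and let $\sigma$ be a permutation of $\{1,2,3\}$. Consider the complex on $\Z\times\{1,2,3\}$ whose facets are the triples $\{(i_1,1),(i_2,2),(i_3,3)\}$ with $i_1,i_2,i_3$ pairwise differing by at most one. The \textbf{necklace} $\mathcal O_{m,\sigma}$ is its quotient by the identification $(i+m,a)\sim(i,\sigma(a))$.
\end{definition}

A band is an annulus or a M\"obius strip. A necklace is a cycle of $m$ hollow octahedra, in which consecutive ones share a triangle $L_i=\{i\}\times\{1,2,3\}$.

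\begin{proposition}\label{prop:families}
Bands and necklaces have $T^2=0$, and they are not Cohen-Macaulay.
\end{proposition}

\begin{proof}
Both kinds of complexes are flag. Their vertex links are $P_4$ and the domino, respectively, which satisfy (G1)--(G3). Each has a map to the circle which is surjective on first homology, so Reisner's criterion fails. It remains to check (F1) and (F2).

The complex $\mathcal B_n-N[v]$ is a strip of triangles, so it is contractible. For $3\leqslant k\leqslant n/2$, the set $R(0,k)$ is $\{0,1,2,3\}$ if $k=3$, it is $\{0,2,4\}$ if $k=4$, and it is $\{0,k\}$ otherwise. Removing an interval, or a set without two consecutive elements, leaves the band connected.

The complex $\mathcal O_{m,\sigma}-N[v]$ is a chain of octahedra with two further vertices, each attached along an edge. So it is simply connected. Let $u\in L_0$ and $v\in L_k$ be nonadjacent, with $1\leqslant k\leqslant m/2$. If $k=1$, then $R(u,v)=L_0\cup L_1$, and a chain of octahedra remains. If $k=2$, then $R(u,v)\subseteq\{u,v\}\cup L_1$. The remaining vertices of $L_0$ and $L_2$ are joined to the chain $L_3,\dots,L_{m-1}$, and each remaining vertex of $L_1$ has a neighbour in $L_0-u$. If $k\geqslant3$, only $u$ and $v$ are removed, which does not disconnect the necklace.
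\end{proof}

\emph{From now until Theorem~\ref{thm:dim2}, $\D$ is a pure two-dimensional complex with $T^2(\D)=0$ and with $n\geqslant 68$ vertices.} By Lemma~\ref{lem:list}, all its vertex links are in Table~\ref{tab}. So every vertex has at most eight neighbours, and the ball $N^2[u]$ of radius two around a vertex $u$ has at most $65$ vertices.

The complex $\D$ is connected. Indeed, given vertices $p$ and $q$, we can choose $u,v\notin\{p,q\}$ at distance at least three from each other. Then $Y_{uv}=|\D-\{u,v\}|$ contains $p$ and $q$, and it is connected by Lemma~\ref{lem:criteria}(i).

\begin{lemma}\label{lem:growth}
Fix a vertex $o$, and let $S_j$ be the set of vertices at distance $j$ from $o$. Then $\#S_j\leqslant2560\,j$ for all $j\geqslant1$.
\end{lemma}

\begin{proof}
For $x\in S_j$, let $D(x)$ and $U(x)$ be the subgraphs of $\lk x$ induced on $S_{j-1}$ and on $S_{j+1}$. No edge of $\lk x$ joins them, and $D(x)$ is nonempty if $j\geqslant1$. Put
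\[
I_j=\{x\in S_j : D(x)\text{ has an isolated vertex}\},\qquad
O_j=\{x\in S_j : U(x)\text{ has an edge}\}.
\]

\emph{Step 1: $\#I_j\leqslant8$.} Let $j\geqslant1$ and $v\in I_{j+1}$, and let $u$ be an isolated vertex of $D(v)$. Every $w$ with $uvw\in\D$ then lies in $S_{j+1}$. So $U(u)$ contains $v$ and all neighbours of $v$ in $\lk u$. Hence every vertex of $D(u)$ has distance at least three from $v$ in $\lk u$. By Lemma~\ref{lem:metric}(i), $D(u)$ is a single vertex, and $v$ is the only vertex of $\lk u$ at distance at least three from it. Thus $u\in I_j$, and $u$ determines $v$. This gives $\#I_{j+1}\leqslant\#I_j\leqslant\dots\leqslant\#S_1\leqslant 8$.

\emph{Step 2: $\#O_j\leqslant40j$ for $j\geqslant1$.} Call $(u,v)\in S_j\times S_{j+1}$ \emph{special} if $v$ is a nonisolated vertex of $U(u)$. Equivalently, $u$ is a vertex of $D(v)$ with a neighbour in $\lk v$ outside $D(v)$. In this case $u\in O_j$.

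If $u\in O_j\setminus I_j$, then $D(u)$ has an edge. By Lemma~\ref{lem:metric}(ii), $U(u)$ has exactly one edge, so $u$ lies in two special pairs. By Step 1 there are thus at most $2\,\#O_j+64$ special pairs.

If $v\in O_{j+1}\setminus I_{j+1}$, then both $D(v)$ and $U(v)$ have an edge. By the same lemma, $D(v)$ has exactly one edge and $\lk v$ has no leaf. So both ends of this edge form a special pair with $v$. We obtain $2(\#O_{j+1}-8)\leqslant2\,\#O_j+64$, that is, $\#O_{j+1}\leqslant\#O_j+40$. Since $\#O_1\leqslant8$, the claim follows.

\emph{Step 3.} Let $j\geqslant1$, let $x\in S_{j+2}$, and let $v\in S_{j+1}$ be a neighbour of $x$. The connected graph $\lk v$ contains $x\notin D(v)$, so some edge of $\lk v$ leaves $D(v)$. Hence $v$ lies in a special pair, and $x$ has distance two from $O_j$. Thus $\#S_{j+2}\leqslant64\,\#O_j\leqslant 2560j$. For $S_1$ and $S_2$ the bound is clear.
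\end{proof}

We now turn to Garland's method. A \textbf{cocycle} is an antisymmetric real function $\theta$ on the oriented edges of $\D$ with $\theta(x,y)+\theta(y,z)=\theta(x,z)$ for every triangle $xyz$. A function $g$ on the vertices gives the cocycle $dg(x,y)=g(y)-g(x)$. Let $m(xy)$ be the number of triangles containing the edge $xy$; it equals the degree of $y$ in $\lk x$. Put $m(u)=\sum_xm(ux)$, so that $1\leqslant m(u)\leqslant24$. We define
\begin{gather*}
\|\theta\|^2=\sum_{xy\in\D}m(xy)\,\theta(x,y)^2,\qquad
\bar\theta(u)=\frac1{m(u)}\sum_xm(ux)\,\theta(u,x),\qquad
e_u(\theta)=\sum_xm(ux)\,\theta(u,x)^2,\\
\rho_u(\theta)=\sum_{xy\in\lk u}\bigl(\theta(u,x)-\theta(u,y)\bigr)^2-\frac12e_u(\theta)+m(u)\,\bar\theta(u)^2 .
\end{gather*}

\begin{lemma}\label{lem:garland}
For every cocycle $\theta$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho_u(\theta)\geqslant0$. If equality holds and $e_u(\theta)>0$, then the function $\theta(u,\cdot)$ on $\lk u$ is as in case \textup{(P)} or \textup{(D)} of Proposition~\ref{prop:gap}.
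\item $\sum_u\rho_u(\theta)=\sum_um(u)\,\bar\theta(u)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\varphi=\theta(u,\cdot)-\bar\theta(u)$. Then $\rho_u(\theta)$ is the difference of the two sides in Proposition~\ref{prop:gap}, plus $\frac12m(u)\bar\theta(u)^2$.

(ii) For $xy\in\lk u$ we have $\theta(u,x)-\theta(u,y)=\theta(y,x)$. So the first terms of the $\rho_u(\theta)$ add up to $\|\theta\|^2$. They cancel against the second terms, because $\sum_ue_u(\theta)=2\|\theta\|^2$.
\end{proof}

\begin{lemma}\label{lem:flat}
There is an absolute constant $n_0\geqslant 68$ with the following property. If $n\geqslant n_0$, then there are a vertex $u$ and a function $g$ with $e_u(dg)>0$ and $\rho_x(dg)=0$ for all $x\in N^2[u]$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the minimum of $\|dg\|^2/\sum_um(u)g(u)^2$ over all $g\ne0$ with $\sum_um(u)g(u)=0$. It is positive because $\D$ is connected. We first show that $\lambda$ tends to zero as $n$ grows, uniformly in $\D$.

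Fix $\varepsilon>0$. By Lemma~\ref{lem:growth}, balls in $\D$ grow at most quadratically. So there is $r$, depending only on $\varepsilon$, such that around every vertex some ball $B$ of radius $j<r$ satisfies $\#S_{j+1}\leqslant\varepsilon\,\#B$. The indicator function $g$ of $B$ has $\|dg\|^2\leqslant24\varepsilon\sum_um(u)g(u)^2$. As the degrees are bounded, for large $n$ there are two vertices at distance greater than $2r$. The corresponding balls are disjoint, and no edge joins them. A nonzero linear combination of their indicator functions has weighted sum zero, and so $\lambda\leqslant24\varepsilon$.

Let $g$ attain the minimum. Then $\theta=dg$ satisfies $\bar\theta=-\lambda g$, and Lemma~\ref{lem:garland}(ii) gives
\[
\sum_u\rho_u(\theta)=\lambda^2\sum_um(u)g(u)^2=\lambda\|\theta\|^2=\frac\lambda2\sum_ue_u(\theta).
\]
Put $A_u=\sum_{x\in N^2[u]}\rho_x$. Each vertex lies in at most $65$ of the balls $N^2[u]$. Hence some vertex $u$ satisfies
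\begin{equation}\label{eq:small}
e_u(\theta)>0\qquad\text{and}\qquad A_u(\theta)\leqslant33\lambda\, e_u(\theta).
\end{equation}

Both $h\mapsto A_u(dh)$ and $h\mapsto e_u(dh)$ are positive semidefinite quadratic forms. They depend only on the union of the stars of the vertices in $N^2[u]$, with its base point $u$, and on the values of $h$ there. This pointed complex has one of finitely many isomorphism types. Suppose that the conclusion of the lemma fails at $u$. Then the kernel of the first form is contained in the kernel of the second. So $A_u(dh)\geqslant c\,e_u(dh)$ for all $h$, with $c>0$ depending only on the type. Let $c_0$ be the least of these finitely many constants. Once $33\lambda<c_0$, we get a contradiction to \eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\theta$ be a cocycle and let $u$ be a vertex with $e_u(\theta)>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
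\item If $\rho_x(\theta)=0$ for all vertices $x$, then $\D$ is a band or a necklace.
\item If $\theta=dg$ and $\rho_x(\theta)=0$ for all $x\in N^2[u]$, then $H^1(\D;\R)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:garland}(i), $u$ is of type (P) or (D). We scale $\theta$ so that $c=1$. At a vertex of type (P), the absolute values of $\theta$ on each triangle are $c,c,2c$. At a vertex of type (D) they are $0,c,c$ or $0,0,0$, and each edge lies in a triangle of the first kind. So if $y$ is a neighbour of $u$ with $\rho_y(\theta)=0$, then $e_y(\theta)>0$, and $y$ has the same type and the same $c$ as $u$. Repeating this, the same holds for all vertices in case (i), and for all vertices of $N^2[u]$ in case (ii).

\smallskip\noindent\emph{The local structure in type} (P). Let $s(x)$ be the unique neighbour of $x$ with $\theta(x,s(x))=1$. Its inverse is given by the unique neighbour with value $-1$. By the cocycle condition, the link of $x$ is the path $s^{-2}(x),s^{-1}(x),s(x),s^2(x)$.

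\smallskip\noindent\emph{The local structure in type} (D). Each vertex $x$ lies in exactly two edges on which $\theta$ vanishes. They span a triangle $L$, which we call the \emph{level triangle} of $x$. For each edge $e$ of $L$ there is a unique vertex $y_e$ such that $e\cup\{y_e\}\in\D$ and $\theta(x,y_e)=1$ for $x\in e$. If $e$ and $e'$ meet in $x$, then $y_ey_{e'}$ is the rung of $\lk x$ with value $1$. So the three vertices $y_e$ are distinct, and they are pairwise joined by edges on which $\theta$ vanishes. Hence they form a level triangle $L^+$, and $L$ and $L^+$ are opposite faces of a hollow octahedron in $\D$. Each edge from $L$ to $L^+$ lies in exactly two triangles of $\D$, both in this octahedron.

\smallskip\noindent(i) In type (P), the map $s$ is a permutation of the vertices. It is a single cycle because $\D$ is connected, so $\D$ is a band. In type (D), the level triangles partition the vertices. The map $L\mapsto L^+$ is a permutation of them, whose inverse is obtained from $-\theta$, and it is again a single cycle. Label the vertices of one level triangle by $1,2,3$, and pass each label to the opposite vertex of the next octahedron. This identifies $\D$ with a necklace.

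\smallskip\noindent(ii) We choose a set of \emph{crossing edges} and four vertices $a,b,p,q$, as follows.

In type (P), put $x_i=s^i(u)$ for $-2\leqslant i\leqslant 3$. These vertices are distinct, since $g(x_i)=g(u)+i$. The crossing edges are $x_{-1}x_1$, $x_0x_1$ and $x_0x_2$. Put $p=x_{-2}$, $a=x_{-1}$, $b=x_2$ and $q=x_3$.

In type (D), let $L$ be the level triangle of $u$. The crossing edges are the six edges from $L$ to $L^+$. Let $a\in L$ and $b\in L^+$ be opposite vertices of the octahedron. Let $p$ be a neighbour of $a$ with $g(p)=g(a)-1$, and let $q$ be a neighbour of $b$ with $g(q)=g(b)+1$.

In both types, the local structure and the values of $g$ show the following.
\begin{itemize}
\item The pairs $ab$, $pb$ and $aq$ are not edges. In particular $p,q\in Y_{ab}$.
\item Each crossing edge contains $a$ or $b$, or else it lies in exactly two triangles, whose third vertices are $a$ and $b$. So no open simplex of $Y_{ab}$ has a crossing edge among its edges.
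\end{itemize}
Let $\eta$ be $1$ on the crossing edges, oriented so that $g$ increases, and $0$ on all other edges. A triangle containing a crossing edge contains exactly two, and they have a common source or a common target. So $\eta$ is a cocycle.

Suppose that $\eta=d\chi$. Then $\chi$ is constant on the vertices of each simplex of $Y_{ab}$, and so it defines a locally constant function on $Y_{ab}$. There is a path from $p$ through $a$ and $b$ to $q$ which uses exactly one crossing edge. Thus $\chi(p)\neq\chi(q)$, and $Y_{ab}$ is disconnected. This contradicts Lemma~\ref{lem:criteria}(i). Hence $\eta$ represents a nonzero class in $H^1(\D;\R)$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm:dim2}
There is a constant $n_0$, independent of $\K$, with the following property. A pure two-dimensional simplicial complex with at least $n_0$ vertices has $T^2=0$ if and only if it is a band or a necklace.
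\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:families}. For the other, Lemmas~\ref{lem:flat} and~\ref{lem:rigid}(ii) show that $H^1(\D;\R)\ne0$. So there is a nonzero cocycle $\theta$ which is orthogonal to all $dg$ for the scalar product defining $\|\cdot\|$. Taking for $g$ the indicator function of a vertex $u$, we get $\bar\theta(u)=0$. By Lemma~\ref{lem:garland}, the numbers $\rho_u(\theta)$ are nonnegative and have sum zero. So they all vanish, and Lemma~\ref{lem:rigid}(i) applies.
\end{proof}

\begin{corollary}\label{cor:CM2}
Every two-dimensional Cohen-Macaulay complex with $T^2=0$ has fewer than $n_0$ vertices.
\end{corollary}

\begin{proof}
Such a complex is pure, and by Proposition~\ref{prop:families} it is neither a band nor a necklace.
\end{proof}

\section{Cohen-Macaulay complexes in higher dimension}
In this section we show that Corollary~\ref{cor:CM2} has no analogue in dimension three. Our examples are finite pieces of the $3$-skeleton of the regular honeycomb $\{3,3,4,3\}$, whose vertices form the root lattice $D_4$; see \cite{Cox}. Call a point of $\Z^4$ \textbf{even} or \textbf{odd} according to the parity of its coordinate sum.

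\begin{definition}
Let $m\geqslant3$ and $\Pi=[0,m]^4$. The complex $\Gamma_m$ is the flag complex on the even points of $\Pi$ in which two points are adjacent if their Euclidean distance is $\sqrt2$.
\end{definition}

By a \textbf{cube} we mean a unit lattice cube $Q\subseteq\Pi$. Let $\Gamma(Q)$ be the subcomplex induced on the eight even vertices of $Q$. Two of them are adjacent unless they are antipodal, so $\Gamma(Q)$ is a join of four pairs of points. On a face of $\Gamma_m$, each coordinate takes at most two consecutive values. So $\Gamma_m$ is the union of the $\Gamma(Q)$, and it is pure of dimension three. For an odd point $p\in\Pi$, let $\Gamma(p)$ be the subcomplex induced on those points $p\pm e_i$ which lie in $\Pi$. It is a join of four sets, each with one or two points.

A cube is the union of the convex hull of its even vertices and of eight corner simplices, one at each odd vertex. We therefore obtain a triangulation $X$ of $\Pi$ from $\Gamma_m$ by attaching two kinds of cones: a cone over each $\Gamma(Q)$, with apex the centre of $Q$, and a cone over each $\Gamma(p)$, with apex $p$. Every cube is a subcomplex of $X$.

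We next describe the link $\Lambda$ of a vertex $v$ of $\Gamma_m$. Let $\Sigma$ be the join of the four sets
\[
\{a\in\{e_i,-e_i\} : v+a\in\Pi\},\qquad i=1,\dots,4.
\]
The vertices of $\Lambda$ are the points $v+a+b$, where $ab$ is an edge of $\Sigma$. We identify them with these edges, and we write $\bar a=-a$. Two of them are adjacent if and only if they lie in a common triangle of $\Sigma$. The tetrahedra $\tau$ of $\Sigma$ correspond to the cubes containing $v$. The six edges of $\tau$ span a hollow octahedron $O(\tau)$, and $\Lambda$ is the union of these octahedra.

Let $C$ be the link of an edge $ab$ in $\Sigma$. It is $K_2$, $P_3$ or $C_4$. The link of the vertex $ab$ in $\Lambda$ has the vertices $ac$ and $bc$ for $c\in C$, and it is the graph $C\square K_2$. So every edge link of $\Gamma_m$ is a square, a domino or a cube graph.

\begin{lemma}\label{lem:vertexlink}
Every vertex link $\Lambda$ of $\Gamma_m$ has $T^2(\Lambda)=0$.
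\end{lemma}

\begin{proof}
The square, the domino and the cube graph satisfy (G1)--(G3). By Lemma~\ref{lem:criteria}(ii) it remains to check (F1) and (F2) for $\Lambda$.

\smallskip\noindent(F1) Let $ab$ be a vertex of $\Lambda$, and let $C$ be as above. The vertices of $\Lambda-N[ab]$ are the edges $cc'$ of $C$, together with those of $\bar ac$, $\bar bc$, $\bar ab$, $a\bar b$, $\bar a\bar b$ which belong to $\Sigma$, where $c\in C$. The vertices $cc'$, $\bar ab$ and $a\bar b$ are pairwise nonadjacent.

If neither $\bar a$ nor $\bar b$ is in $\Sigma$, the complex is therefore discrete. If only one of them is, say $\bar a$, then $\bar ab$ and the $\bar ac$ span a cone, and each $cc'$ is attached along an edge. If both are, then $\bar a\bar b$, the $\bar ac$ and the $\bar bc$ span a cone. Each of $\bar ab$ and $a\bar b$ is then attached along a copy of $C$, and each $cc'$ along a square. In all cases $H^1$ vanishes, by Remark~\ref{rem:top}(ii).

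\smallskip\noindent(F2) There are three kinds of nonadjacent pairs. We write $R$ for the set to be removed.

For a pair $ab,cd$ which uses all four coordinate axes, $R$ is the vertex set of $O(\tau)$, where $\tau=abcd$. What remains are the edges of $\Sigma$ with an end outside $\tau$. For a vertex $z\notin\tau$, the edges at $z$ span a connected subgraph of $\Lambda$. Two such vertices $z,z'$ lie on different axes, so their subgraphs share the vertex $zz'$. Thus
\begin{equation}\label{eq:octa}
\Lambda-O(\tau)\text{ is connected or empty, for every tetrahedron }\tau\in\Sigma.
\end{equation}

For a pair $ab,a\bar b$, the set $R$ consists of all edges at $a$. What remains are the edges of $\Sigma-a$. This is a join of at least three nonempty sets, so any two of its edges are linked by a sequence of triangles.

For a pair $ab,\bar ac$ with $c\neq b,\bar b$, or a pair $ab,\bar a\bar b$, there is at most one common neighbour. So $R$ has at most three elements and is not a triangle. The graph of an octahedron is $4$-connected, so each $O(\tau)-R$ is connected. If $\tau$ and $\tau'$ share a triangle, then $O(\tau)$ and $O(\tau')$ share a triangle, which is not contained in $R$. Any two tetrahedra of $\Sigma$ are linked by such steps, so $\Lambda-R$ is connected.
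\end{proof}

\begin{proposition}\label{prop:D4}
For every $m\geqslant3$ and every field $\K$, the three-dimensional flag complex $\Gamma_m$ is Cohen-Macaulay and has $T^2(\Gamma_m)=0$.
\end{proposition}

\begin{proof}
The complex $X$ is contractible, and it arises from $\Gamma_m$ by attaching cones over joins of four nonempty sets. By Remark~\ref{rem:top}(iii), $\Gamma_m$ has no reduced homology in degrees at most two. The link in $X$ of an even point $v$ has the homology of a point or of a $3$-sphere. It arises from the link $\Lambda$ of $v$ in $\Gamma_m$ by attaching cones over joins of three nonempty sets. So $\Lambda$ has no reduced homology in degrees at most one. The edge links are connected, and thus $\Gamma_m$ is Cohen-Macaulay.

By Lemmas~\ref{lem:criteria}(ii) and~\ref{lem:vertexlink}, it remains to check (F1) and (F2) for $\Gamma_m$.

\smallskip\noindent(F1) Fix a vertex $v$ and put $\Pi_v=\Pi\cap(v+[-1,1]^4)$. This is a convex union of cubes, so it is an induced subcomplex of $X$. The space $\Pi\setminus\Pi_v$ is covered by the convex, relatively open subsets of $\Pi$ given by $x_i<v_i-1$ and by $x_i>v_i+1$. Since $m\geqslant3$, at least one of the two is nonempty for each $i$. The nerve of this cover is a join of four nonempty sets. By the nerve theorem and Remark~\ref{rem:top}(i), we get $H^1(X-\Pi_v;\K)=0$.

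The complex $X-\Pi_v$ arises from $Z=\Gamma_m-\Pi_v$ by attaching cones over $\Gamma(p)-\Pi_v$ for the odd points $p\notin\Pi_v$, and over $\Gamma(Q)-\Pi_v$ for the cubes $Q\not\subseteq\Pi_v$. For such $p$, at most one of the points $p\pm e_i$ lies in $\Pi_v$. For such $Q$, the set $Q\cap\Pi_v$ is empty or a proper face of $Q$, so it contains no antipodal pair. All these subcomplexes are therefore joins of at least three nonempty sets. By Remark~\ref{rem:top}(iii), $H^1(Z;\K)=0$.

The even points of $\Pi_v$ outside $N[v]$ are those of the form $w=v+(\pm1,\pm1,\pm1,\pm1)$, and they are pairwise nonadjacent. So $\Gamma_m-N[v]$ arises from $Z$ by attaching one cone for each such $w$, over the complex $(\lk w)-\Pi_v$. The vertices removed from $\lk w$ are those of the octahedron belonging to the cube spanned by $v$ and $w$. By \eqref{eq:octa} and Remark~\ref{rem:top}(ii), we conclude that $H^1(\Gamma_m-N[v];\K)=0$.

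\smallskip\noindent(F2) Let $u,v$ be distinct and nonadjacent, and put $R=R(u,v)$. There are three cases.
\begin{enumerate}[label=(\alph*)]
\item If $v-u=(\pm1,\pm1,\pm1,\pm1)$, then $R$ is the vertex set of $\Gamma(Q_0)$ for a cube $Q_0$.
\item If $v-u=\pm2e_i$, then $R$ is the vertex set of $\Gamma(p)$, where $p=(u+v)/2$.
\item Otherwise $u$ and $v$ have at most two common neighbours, and so $\#R\leqslant4$.
\end{enumerate}
Call every cube \emph{good}, except for $Q_0$ in case (a). A good cube $Q$ contains at most four points of $R$. The graph of $\Gamma(Q)$ is $6$-connected, so $\Gamma(Q)-R$ is connected.

Let two good cubes share a facet. The four even vertices of this facet are pairwise adjacent and have a constant coordinate. We claim that they are not all in $R$. In case (a) this holds because the facet does not belong to $Q_0$. In case (b) it holds because no tetrahedron of $\Gamma(p)$ has a constant coordinate. In case (c) it holds because $u$ and $v$ are not adjacent. The good cubes are connected through their facets, and they cover all vertices outside $R$. Hence $\Gamma_m-R$ is connected.
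\end{proof}

\begin{theorem}\label{thm:finite}
Let $\K$ be a field and let $d\geqslant0$. Up to isomorphism, the number of $d$-dimensional Cohen-Macaulay simplicial complexes with $T^2=0$ is finite if and only if $d\leqslant2$. For every $d\geqslant3$ there are infinitely many which are flag.
\end{theorem}

\begin{proof}
For $d=0,1,2$, finiteness follows from Theorem~\ref{thm:graphs}, Lemma~\ref{lem:list} and Corollary~\ref{cor:CM2}, respectively. For $d=3$ we use Proposition~\ref{prop:D4}, since $\Gamma_m$ has $\lceil(m+1)^4/2\rceil$ vertices. Taking a cone adjoins a variable to the Stanley-Reisner ring. This preserves flagness, the Cohen-Macaulay property and the vanishing of $T^2$, and it raises the dimension by one. So iterated cones over the $\Gamma_m$ settle all $d>3$.
\end{proof}

The classification of complexes with $T^2=0$ thus changes character twice. Among pure complexes, infinite families first appear in dimension two, where the bands and the necklaces are the only ones. Among Cohen-Macaulay complexes, they first appear in dimension three.

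\end{document}
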